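\documentclass[seceq]{ptptex}
\usepackage{amsmath,amssymb}
\def\bm{\boldsymbol}
\def\dd{\mathrm{d}}
\def\ez{\hat{\bm z}}

\title{Optimal Creation of Knots in Spinor Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
A static quadrupole magnetic field imprints on a polar Bose-Einstein condensate (BEC) a texture whose preimages are unknotted and whose Hopf charge $Q$ grows linearly with the pulse area $\Lambda$.
In this paper, we determine what the same quadrupole field can create by Larmor precession when it is pulsed together with uniform fields.
We derive an area law for $Q$ that holds for every time-dependent field.
It limits $|Q|$ to order $\Lambda^2$, and a sequence of seven gradient pulses attains this order.
We then show that every knot or link with $n$ crossings can be tied, with any prescribed Hopf charge, at pulse area $(n+\sqrt{|Q|})^{1+o(1)}$.
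Both exponents are optimal: the area law forces the second term, and almost all knots require $\Lambda\gtrsim n/\ln^4 n$.
}

\begin{document}
\maketitle

\section{Introduction}

Knotted field configurations are studied in classical field theory~\cite{Faddeev}, liquid crystals, magnets, and superfluids.
Spinor Bose-Einstein condensates (BECs) are well suited to making them on demand, because an external field can rotate the order parameter by a different amount at each point.
In the polar phase the order parameter defines a unit vector $\bm d$, and its textures are classified by the Hopf charge $Q\in\pi_3(S^2)=\mathbb Z$.

Kawaguchi, Kobayashi, Nitta, and Ueda~\cite{KNU,KKNU} showed that a suddenly applied quadrupole field creates such a texture, and Hall et al.~\cite{Hall} observed it.
The same idea has been applied to three-dimensional skyrmions~\cite{Lee,Tiurev}.
Higher charges have been proposed in the form of nested Hopf links made by counterdiabatic control~\cite{CD}, and of skyrmions made by multipole fields and lasers~\cite{Luo}.
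Structured light has been proposed for imprinting knotted vortex lines~\cite{Maucher} and spin textures~\cite{Optical}.

The quadrupole method has two limitations.
As Ref.~\citen{KKNU} points out, its ``knot'' is in fact an unknot.
In addition, the charge enters the cloud one shell at a time, so $Q$ is proportional to the duration of the pulse.
Control theory shows that inhomogeneous spin ensembles are approximately controllable~\cite{LiKhaneja,BCR}, which suggests that more is possible.
To our knowledge, however, the cost of creating a given knot type or a given charge has not been determined.

In this paper, we remove both limitations using only quadrupole and uniform fields, and we prove that the resulting costs have the optimal exponents.
The model and the results are stated in Sec.~\ref{sec:model}.
We treat the Hopf charge in Sec.~\ref{sec:charge} and the knot type in Sec.~\ref{sec:knots}.

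\section{Spin rotations in a quadrupole field}
\label{sec:model}

We consider a polar spin-1 BEC occupying a compact convex region $D$ with piecewise smooth boundary and with the origin in its interior.
Lengths are measured in units of the half-width $R$ of the cloud, so that $D\subset[-1,1]^3$.
Constants $c$ and $C$ may depend on $D$.

We work throughout in the Larmor regime on which the proposal of Ref.~\citen{KNU} is based.
The atoms do not move during the pulses, and only the linear Zeeman effect is retained:
\begin{align}
\partial_t\bm d=\bm\Omega\times\bm d,\qquad \bm d(\bm r,0)=\ez ,
\label{eq:Larmor}
\end{align}
where $\bm\Omega=\gamma\bm B$.
A {\it protocol} is a piecewise continuous choice of a uniform field $\bm\Omega_0(t)$ and a quadrupole strength $g(t)$ for $0\le t\le t_f$:
\begin{align}
\bm\Omega=\bm\Omega_0(t)+g(t)\,(x,y,-2z),\qquad \Lambda=\int_0^{t_f}|g|\,\dd t .
\label{eq:protocol}
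\end{align}
We call $\Lambda$ the {\it pulse area}.
For coils of fixed gradient $B'$, it is $|\gamma|B'R$ times the time for which they are on.
Uniform fields are not counted.

We call a texture {\it closed} if $d_z>0$ on $\partial D$.
A closed texture extends to all of space by turning $\bm d$ to $\ez$ along the shortest arc in a collar outside $D$.
Let $\mathcal F=\dd\mathcal A$ be the pull-back of the area form of $S^2$.
The Hopf charge
\begin{align}
Q=\frac{1}{16\pi^2}\int\mathcal A\wedge\mathcal F
\end{align}
is then the linking number of two regular preimages~\cite{Whitehead}.

A closed texture of charge $Q$ {\it ties} $(L,Q)$ if two conditions hold: every point of the hemisphere $d_z\le0$ is a regular value, and the preimage of $-\ez$ is isotopic to the oriented link $L$.
The whole region $d_z\le 0$ is then a tubular neighborhood of $L$.
This property is stable under $C^1$-small perturbations, and $Q$ is stable under $C^0$-small ones.

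Our main result is the following.

\medskip\noindent{\bf Theorem.}
{\it
\begin{itemize}
\item[(I)] Every closed texture made by a protocol of area $\Lambda$ has $|Q|\le C\Lambda^2$.
For all large $\Lambda$, some protocol of area at most $\Lambda$ makes a closed texture with $|Q|\ge c\Lambda^2$.
\item[(II)] For every $\delta>0$ there is a constant $C_\delta$ with the following property.
If an oriented link $L$ has a connected diagram with $n\ge2$ crossings and $Q$ is any integer, then a protocol with $\Lambda\le C_\delta(n+\sqrt{|Q|})^{1+\delta}$ ties $(L,Q)$.
\item[(III)] For $\Lambda\ge2$, protocols of area at most $\Lambda$ tie at most $\exp(C\Lambda\ln^4\Lambda)$ knot types.
All but an exponentially small fraction of the knots with at most $n$ crossings require $\Lambda\ge cn/\ln^4n$.
\end{itemize}}

Let $\Lambda_*(n,Q)$ be the area needed to tie the hardest knot with at most $n$ crossings at charge $Q$.
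For large $n$ and every $Q$, the theorem gives
\begin{align}
c\left(\frac{n}{\ln^4n}+\sqrt{|Q|}\right)\le\Lambda_*(n,Q)\le C_\delta\left(n+\sqrt{|Q|}\right)^{1+\delta}.
\label{eq:main}
\end{align}

The rest of this section describes the rotations from which our protocols are built.
We identify vectors with pure quaternions, so that $E_{\bm n}(\phi)=\cos(\phi/2)+\bm n\sin(\phi/2)$ is the rotation by $\phi$ about $\bm n$.
Equation~\eqref{eq:Larmor} is solved by $\bm d=U\ez U^{-1}$, where $\partial_tU=\frac12\bm\Omega U$ and $U(\bm r,0)=1$.

A uniform pulse gives any constant $U$ at zero area.
Next, apply a constant $g$ for a time $\tau$ together with a bias $\Omega_0$ along the $j$th axis, with $\Omega_0\tau\in4\pi\mathbb Z$.
As $\Omega_0\to\infty$, the direction of $\bm\Omega$ tends to that axis and $|\bm\Omega|=\Omega_0+g\lambda_jx_j+O(1/\Omega_0)$, where $(\lambda_1,\lambda_2,\lambda_3)=(1,1,-2)$.
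The convergence holds with all spatial derivatives.
After conjugation by a uniform pulse we obtain
\begin{align}
E_{\bm n}(kx_j)\quad\text{at area}\quad |k/\lambda_j|
\label{eq:ideal}
\end{align}
for any fixed axis $\bm n$.
We call a finite product of these rotations and uniform ones an {\it ideal sequence}.
By the stability noted above, a charge or a link created by an ideal sequence is also created, with the same area, at a sufficiently large finite bias.

For a real function $f$, let $P(f,\epsilon)$ be the infimum of the areas of ideal sequences that lie within $\epsilon$ of $E_{\ez}(f)$ everywhere on $[-1,1]^3$.
The choice of axis does not affect $P$.
Errors add when unit quaternions are multiplied, so
\begin{align}
P(f_1+f_2,\epsilon_1+\epsilon_2)\le P(f_1,\epsilon_1)+P(f_2,\epsilon_2).
\label{eq:sum}
\end{align}

Nonlinear profiles are obtained by the Shinnar--Le Roux method~\cite{SLR}, also known as quantum signal processing~\cite{Low}.
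We use it in the form of Theorem~2 of Haah~\cite{Haah}: an $SU(2)$-valued trigonometric polynomial of degree at most $m$ in $\phi$ is a constant times a product of at most $2m$ factors $E_{\bm n_l}(\phi)$.
(For the nesting of such sequences, see also Ref.~\citen{Rossi}.)

Suppose that $F$ is real and that $e^{iF(\phi)/2}$ lies within $\eta$ of a trigonometric polynomial of degree $m$.
Then, for every function $\phi(\bm r)$,
\begin{align}
P(F\circ\phi,\;2m\epsilon+2\sqrt\eta)\le 2m\,P(\phi,\epsilon).
\label{eq:comp}
\end{align}
To see this, divide the polynomial by $1+\eta$.
The result $\Phi_1$ satisfies $|\Phi_1|\le1$ and $|\Phi_1-e^{iF/2}|\le2\eta$.
The Fej\'er--Riesz theorem gives a trigonometric polynomial $\Phi_2$ of degree at most $m$ with $|\Phi_1|^2+|\Phi_2|^2=1$.
With $i$ identified with $\ez$, the unit quaternion $\Phi=\Phi_1+\Phi_2\hat{\bm x}$ obeys
\begin{align*}
|\Phi-E_{\ez}(F)|^2=2-2\,{\rm Re}(\Phi_1e^{-iF/2})\le4\eta .
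\end{align*}
Factorizing $\Phi$ and replacing each factor by an $\epsilon$-approximation proves Eq.~\eqref{eq:comp}.

By Jackson's theorem, we may take $\eta=C_rm^{-r}\sup|\partial_\phi^re^{iF/2}|$ for $2\pi$-periodic $F$ and any $r\ge1$.
Let $f$ be a function of one variable with $|f^{(s)}|\le C_s\Gamma^s$ for all $s\ge0$, where $\Gamma\ge1$.
We cut it off outside $[-1,1]$, extend it with period 4, and use $\phi=\pi x_j/2$.
This gives
\begin{align}
P\big(f(x_j),\;C'_r(\Gamma/m)^{r/2}\big)\le\pi m .
\label{eq:1D}
\end{align}
For $r=1$ it suffices that $f$ have Lipschitz constant at most $C\Gamma$, since we can extend $f$ by reflection instead.

\section{Growth of the Hopf charge}
\label{sec:charge}

We first derive an upper bound for an arbitrary spatially smooth field $\bm\Omega(\bm r,t)$, not necessarily of the form~\eqref{eq:protocol}.
On $\partial D$, let $\theta<\pi/2$ be the final angle between $\bm d$ and $\ez$, and put
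\begin{align}
\ell(\bm r)=\int_0^{t_f}\left(|\partial_1\bm\Omega|^2+|\partial_2\bm\Omega|^2\right)^{1/2}\dd t ,
\end{align}
where $\partial_1$ and $\partial_2$ are derivatives along orthonormal tangent directions.
We show that every closed texture obeys the {\it area law}
\begin{align}
|Q|\le\frac1{16\pi^3}\oint_{\partial D}\left(1+\frac\pi2\tan\frac\theta2\right)\ell^2\,\dd S .
\label{eq:arealaw}
\end{align}

The vector-valued spatial one-form $\bm\beta=2U^{-1}\dd U$ satisfies
\begin{align}
\dd\beta^1=-\beta^2\wedge\beta^3\ \ (\text{and cyclic}),\qquad
\mathcal F=\beta^1\wedge\beta^2,\qquad
\dot{\bm\beta}=U^{-1}(\dd\bm\Omega)U .
\label{eq:MC}
\end{align}
We can therefore take $\mathcal A=-\beta^3$, and the contribution of $D$ to the Hopf charge is
\begin{align}
W=-\frac1{16\pi^2}\int_D\beta^1\wedge\beta^2\wedge\beta^3=\frac1{48\pi^2}\sum_a\int_D\beta^a\wedge\dd\beta^a .
\end{align}
As for any Wess--Zumino term~\cite{Witten}, the variation of $W$ is a boundary integral.
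The first expression gives $16\pi^2\dot W=\sum_a\int_D\dot\beta^a\wedge\dd\beta^a$.
The second gives, after an integration by parts,
$48\pi^2\dot W=2\sum_a\int_D\dot\beta^a\wedge\dd\beta^a+\sum_a\oint\dot\beta^a\wedge\beta^a$.
Hence $16\pi^2\dot W=\sum_a\oint\dot\beta^a\wedge\beta^a$.

At each boundary point, combine the two tangential components of $\bm\beta$, taken in a positively oriented frame, into $\bm\zeta=\bm\beta_1+i\bm\beta_2\in\mathbb C^3$.
Then
\begin{align}
W(t_f)=-\frac1{16\pi^2}\oint_{\partial D}\dd S\int_0^{t_f}{\rm Im}\,(\bar{\bm\zeta}\cdot\dot{\bm\zeta})\,\dd t .
\label{eq:boundary}
\end{align}
By Eq.~\eqref{eq:MC}, the curve $\bm\zeta(t)$ starts at $0$ and has length exactly $\ell$.

For a closed curve of length $l$ in $\mathbb C^3$, Wirtinger's inequality gives $|\oint{\rm Im}(\bar{\bm\zeta}\cdot\dd\bm\zeta)|\le l^2/2\pi$.
We close our curve by following it with $\bm\zeta(t_f)-\bm\zeta(t)$, which doubles both the length and the integral.
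The time integral in Eq.~\eqref{eq:boundary} is thus at most $\ell^2/\pi$ in modulus, and
\begin{align}
|W|\le\frac1{16\pi^3}\oint_{\partial D}\ell^2\,\dd S .
\label{eq:Wbound}
\end{align}

It remains to estimate the contribution of the collar.
On $\partial D$, write $U=U_{\bm d}E_{\ez}(\chi)$, where $U_{\bm d}$ carries $\ez$ to $\bm d$ along the shortest arc.
The angle $\chi$ is single valued because $\partial D$ is simply connected.
Then $\beta^3=\alpha+\dd\chi$, where $\alpha=-(1-\cos\theta)\dd\varphi$ and $\varphi$ is the azimuth of $\bm d$.

We use the same expression for $-\mathcal A$ in the collar, with $\chi$ constant across it.
The form $\alpha$ is pulled back from a surface, so $\alpha\wedge\dd\alpha=0$, and it vanishes on the outer face of the collar.
Stokes' theorem therefore gives
\begin{align}
16\pi^2|Q-W|=\left|\oint\alpha\wedge\dd\chi\right|=\left|\oint\alpha\wedge\beta^3\right| .
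\end{align}
With all forms restricted to $\partial D$, let $|\beta^\perp|^2=|\beta^1|^2+|\beta^2|^2=|\dd\theta|^2+\sin^2\theta\,|\dd\varphi|^2$.
Then $|\alpha|\le\tan(\theta/2)|\beta^\perp|$ and $2|\beta^\perp||\beta^3|\le|\bm\zeta(t_f)|^2\le\ell^2$.
The last integrand is at most $\frac12\tan(\theta/2)\,\ell^2$, which proves Eq.~\eqref{eq:arealaw}.

For the fields~\eqref{eq:protocol} we have $\ell^2\le5\Lambda^2$, and the upper bound in (I) follows.
If $\bm d=\ez$ on the boundary, evaluation of the surface integral gives
\begin{align}
|Q|\le\frac{\Lambda^2}{\pi^2}\quad(\text{unit ball}),\qquad
|Q|\le\frac{6\Lambda^2}{\pi^3}\quad(\text{cube }[-1,1]^3).
\label{eq:examples}
\end{align}

The static quadrupole is far from these bounds.
It gives $U=E_{\bm\Omega/|\bm\Omega|}(|\bm\Omega|t)$, and the ellipsoid $|\bm\Omega|t\le2\pi m$ carries $|Q|=m$.
This ellipsoid fits in the cube only if $\Lambda\ge2\pi|Q|$.

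Next we construct a sequence with quadratic growth.
Take $D=[-1,1]^3$ and let $(u,v,w)=\frac12(1+x,1+y,1+z)$.
For positive integers $a$ and $b$, define
\begin{align}
U_1=E_{\ez}(2\pi au),\qquad U_2=E_{\hat{\bm y}}(\pi v),\qquad U_3=E_{\ez}(2\pi bw),
\end{align}
and apply the seven gradient pulses
\begin{align}
U=U_2U_3U_2^{-1}\;U_1\;U_2U_3^{-1}U_2^{-1}.
\label{eq:seven}
\end{align}
By Eq.~\eqref{eq:ideal}, the areas of $U_1$, $U_2$, and $U_3$ are $\pi a$, $\pi/2$, and $\pi b/2$.

The product $S=U_2U_3U_2^{-1}$ is the rotation by $2\pi bw$ about $(\sin\pi v,0,\cos\pi v)$.
Consequently $U=E_{\bm n}(2\pi au)$ with $\bm n(v,w)=S\ez S^{-1}$.
For $w=0,1$ we have $S=\pm1$, and for $v=0,1$ the axis of $S$ is $\pm\ez$.
Thus $\bm n=\ez$ on the whole boundary of the $(v,w)$ square.
For $u=0,1$ we have $U=\pm1$.
It follows that $\bm d=\ez$ on all six faces, and so $Q=W$.

To find the degree of $\bm n$, we apply Eq.~\eqref{eq:MC} to $S$, which gives $4\pi\deg\bm n=-\oint\beta^3$ around the square.
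Here $\beta^3$ vanishes on the edges $w=0,1$, equals $2\pi b\,\dd w$ on $v=0$, and equals $-2\pi b\,\dd w$ on $v=1$.
The last two edges are traversed in opposite directions, so $|\deg\bm n|=b$.
Since $|W|$ is the signed volume covered by $U$ in $S^3$ divided by $2\pi^2$, taken in modulus, we obtain
\begin{align}
|Q|=\frac{4\pi b}{2\pi^2}\int_0^{\pi a}\sin^2s\,\dd s=ab,\qquad \Lambda=\pi(a+b+2).
\label{eq:ab}
\end{align}
Reversing $U_1$ reverses the sign of $Q$.

For $a=b$ the charge is $(\Lambda/2\pi-1)^2$, which is asymptotically within a factor $24/\pi$ of the bound~\eqref{eq:examples}.
For example, $|Q|=100$ is reached at $\Lambda=22\pi$, whereas the static quadrupole needs $200\pi$.

For a general cloud, choose a cube inside $D$ and let $u,v,w\in[0,1]$ be its affine coordinates.
We extend each coordinate by the constants $0$ and $1$ on the two sides of its range.
The sequence~\eqref{eq:seven} with $a=b$ then gives $|Q|=a^2$, and $\bm d=\ez$ everywhere outside this cube.
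Each of the seven angles is a function of one coordinate with Lipschitz constant $O(a)$.
Equation~\eqref{eq:1D} with $r=1$ realizes each factor within $1/100$ at area $O(a)$.
The resulting texture is closed and has the same charge, which completes the proof of (I).

The same arguments apply to skyrmions in the ferromagnetic, cyclic, and biaxial nematic phases.
The eight-pulse product $UU_1^{-1}$ equals $1$ on the faces of the cube and has winding number $\pm ab$.
Conversely, if the final $U$ is constant on $\partial D$, the curve $\bm\zeta$ is already closed, and the constant in Eq.~\eqref{eq:Wbound} improves to $1/32\pi^3$.
This constant is sharp for unrestricted $\bm\Omega$: on the unit ball, $\bm\Omega=\bm r$ and $t_f=2\pi$ give $|W|=1$ and $\ell^2=8\pi^2$.

\section{Knots of arbitrary type}
\label{sec:knots}

We now prove (II).
Diao, Ernst, Por, and Ziegler~\cite{DEPZ} showed that a knot or link diagram with $n$ crossings can be realized on the cubic lattice inside a rectangular box of volume $O(n\ln^5n)$.
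(The bound on the box is their Corollary~8.9, together with the recovery of the crossings that follows it.)

Let $L$ lie in a box of $V=HH'H''$ lattice points, with sides $H\ge H'\ge H''$ along the lattice coordinates $X$, $Y$, $Z$.
Let $N\ge V+\sqrt{|Q|}$ be sufficiently large.
It is enough to tie $(L,Q)$ at area $O(N^{1+6\delta})$ for each fixed $\delta>0$.
Constants below may depend on $\delta$, but never on $L$, $Q$, or $N$.
We write $O(N^{-\infty})$ for a quantity that is $O(N^{-p})$ for every $p$.

\medskip\noindent{\it The target texture.}
Divide space into unit cubes centered on the lattice points.
For each way in which an oriented lattice curve can cross a cube, fix a smooth arc, a thin tube around it, and a normal framing.
The arcs are straight near the faces.
The framing vector is $\ez$ near vertical faces and $\hat{\bm x}$ near horizontal faces, and it is $\ez$ all along a horizontal arc.
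We also allow straight horizontal arcs with one extra full twist of either sign.

Outside the tubes we set $\bm d=\ez$.
Each normal disk is mapped onto $S^2$ by a fixed smooth map of degree one, with the azimuth measured from the framing.
This map equals $\ez$ near the rim, sends the center to $-\ez$, and is a diffeomorphism over the cap $d_z\le1/2$.
This is the Pontryagin construction, and the Hopf charge is the linking number of the curve with its push-off along the framing.

Only finitely many types of cubes occur.
The derivatives of the texture are therefore uniformly bounded, and its regularity over the cap is uniform.

To adjust the charge, place $L$ in the box with upper corner $(-5,-5,-5)$, with the top of $L$ at $Z=-5$.
Remove a horizontal edge of $L$ at that height and extend the two free ends vertically to the plane $Z=0$.
Join them by a simple path in this plane.
The path consists of $O(1)$ straight segments and a serpentine of $M$ rows of length $M$, located in the quadrant $X,Y>0$.

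The link type is unchanged, because the path can be shrunk across a planar disk that lies above the rest of the link.
This shrinking preserves the vertical framing, so the charge $Q_0$ without extra twists is independent of $M$.
After shrinking, the link occupies $O(V)$ cubes, and each pair of cubes contributes $O(1)$ to the Gauss linking integral.
Hence $|Q_0|\le CV^2$.

We can thus choose $M$ with $N\le M\le CN$ such that the serpentine has at least $|Q-Q_0|$ straight cubes.
Twisting the first $|Q-Q_0|$ of them with the appropriate sign gives a texture $\bm d_*$ that ties $(L,Q)$.
In the plane $Z=0$, the cubes of any one type form a union of $O(1)$ product sets $I\times J\subset\mathbb Z^2$.
This product structure is what makes the twists inexpensive.

We place $\bm d_*$ in the cloud by the change of coordinates
\begin{align}
X=\xi(x),\quad Y=\xi(y),\quad Z=\kappa Hz,\qquad \xi(s)=\kappa\,[Hs+\psi(Ms)] .
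\label{eq:coords}
\end{align}
Here $\psi$ is a fixed smooth convex function with $\psi=0$ for $s\le0$ and $\psi=s-1$ for $s\ge2$.
The constant $\kappa\ge1$ is large enough that all tubes lie in the interior of $D$.
We have $|\xi^{(r)}|\le C_rM^r$ for $r\ge1$, while $\xi$ is linear with slope $\kappa H$ where it is negative.

\medskip\noindent{\it Growth in layers.}
Fix a smooth nondecreasing function $\sigma$ with $\sigma(s)=s$ for $s\le-1$ and $\sigma(s)=0$ for $s\ge1$, and put
\begin{align}
\bm d_h(X,Y,Z)=\bm d_*\big(X,Y,h+\sigma(Z-h)\big).
\end{align}
Then $\bm d_h=\ez$ at $h=-H''-10$, and $\bm d_h=\bm d_*$ at $h=2$.
Since $|\partial_h\bm d_h|\le C$, we can increase $h$ in steps of $1/\nu$, with a fixed integer $\nu$, so that the shortest rotation $G_h$ from $\bm d_h$ to $\bm d_{h+1/\nu}$ is everywhere close to $1$.
By the inverse function theorem,
\begin{align}
G_h=E_{\hat{\bm x}}(f_1)E_{\hat{\bm y}}(f_2)E_{\ez}(f_3),
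\end{align}
with small angles that depend smoothly on $G_h$.
The ordered product of the $G_h$ carries $\ez$ exactly to $\bm d_*$.

Each angle $f$ vanishes for $Z\le h-1$ and is independent of $Z$ for $Z\ge h+2$.
It depends only on the values of $\bm d_*$ at the same $(X,Y)$ and at heights in $[h-1,h+1]$.

Take a smooth partition of unity $\sum_i\rho(X-i)=1$ with $\rho$ supported in $[-1,1]$.
Each piece $\rho(X-i)\rho(Y-l)f$ is determined by $h$ modulo 1 and by the types of boundedly many nearby cubes.
It therefore equals $\omega(X-i,Y-l,Z-h)$, where $\omega$ belongs to a fixed finite list of smooth functions, and it vanishes if those cubes are empty.
We collect equal nonzero pieces into {\it blocks}
\begin{align}
\sum_{(i,l)\in I\times J}\omega(X-i,Y-l,Z-h),
\label{eq:block}
\end{align}
and assign a resolution $\Gamma$ to each block as follows.
\begin{itemize}
\item For $h\le-3$, only the original link and the two vertical segments contribute, so $i,l\le-4$.
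Taking each $J$ to be a single row gives $O(H'H'')$ blocks in total.
They lie where $\xi$ is linear, and we set $\Gamma=H$.
\item For $h>-3$, there are $O(1)$ steps, and only the planar path and the vertical segments contribute.
Translates, intersections, and differences of $O(1)$ product sets are disjoint unions of $O(1)$ product sets.
Hence $O(1)$ blocks suffice, and we set $\Gamma=M$.
\end{itemize}
Altogether,
\begin{align}
\sum_{\rm blocks}\Gamma\le C(HH'H''+M)\le CN .
\label{eq:total}
\end{align}

\medskip\noindent{\it The area of one block.}
The function $\omega$ is supported in $[-1,1]^2$ in its first two arguments, and is independent of the third on each side of $[-2,2]$.
It is unchanged if we replace $Z$ by $\tilde Z(Z)$, a fixed smooth nondecreasing function with values in $[-3,3]$ that equals $Z$ on $[-2,2]$ and is constant for large $|Z|$.

We expand a smoothly cut-off copy of $\omega$ in a real Fourier series on $[-4,4]^3$.
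We then substitute $\tilde Z$, and multiply by cutoffs in $X$ and $Y$ that equal $1$ on $[-1,1]$ and are supported in $[-2,2]$.
This writes $\omega$ as a sum of products of functions of one variable, indexed by $\mu\in\mathbb Z^3$, with coefficients $c_\mu$ that decay faster than any power of $|\mu|$.

The sum over $I\times J$ in Eq.~\eqref{eq:block} factorizes, and at most five translates overlap in each variable.
The block therefore equals
\begin{align}
\sum_{|\mu|\le N^\delta}c_\mu\,p_{1\mu}(x)\,p_{2\mu}(y)\,p_{3\mu}(z)+O(N^{-\infty}),
\label{eq:sep}
\end{align}
where $|p_{j\mu}|\le5$ and $|p_{j\mu}^{(s)}|\le C_s(\Gamma N^\delta)^s$.

To realize one term of this sum, we use the identity
\begin{align}
24\,p_1p_2p_3=\sum_{s_2,s_3=\pm1}s_2s_3\,(p_1+s_2p_2+s_3p_3)^3 .
\end{align}
Each function $\phi=(p_1+s_2p_2+s_3p_3)/15$ takes values in $[-1,1]$.
By Eq.~\eqref{eq:1D} with $m=\lceil\Gamma N^{2\delta}\rceil$ and arbitrarily large $r$, together with Eq.~\eqref{eq:sum}, the angle $\phi$ is realized with error $O(N^{-\infty})$ at area $O(\Gamma N^{2\delta})$.

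We now apply Eq.~\eqref{eq:comp} with $m=\lceil N^\delta\rceil$.
For $F$ we take $s_2s_3\,15^3c_\mu\phi^3/24$ multiplied by a fixed cutoff equal to $1$ on $[-1,1]$, extended with period $2\pi$.
Its derivatives are bounded independently of $N$, so $\eta=O(N^{-\infty})$.
One term of Eq.~\eqref{eq:sep} thus costs $O(\Gamma N^{3\delta})$, and the whole block, which has $O(N^{3\delta})$ terms, costs $O(\Gamma N^{6\delta})$.

By Eq.~\eqref{eq:total}, the complete sequence has $\Lambda=O(N^{1+6\delta})$.
Only polynomially many errors are added, so it produces a texture $\bm d$ with $\|\bm d-\bm d_*\|_\infty=O(N^{-\infty})$ on $[-1,1]^3$.

\medskip\noindent{\it The link type.}
An ideal sequence of area $\Lambda$ has second derivatives of size $O(\Lambda^2)$, and $\bm d_*$ has second derivatives of size $O(M^2)$ in the coordinates $(x,y,z)$.
For $\bm e=\bm d-\bm d_*$, the interpolation inequality
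\begin{align*}
\|\nabla\bm e\|_\infty\le C\left(\|\bm e\|_\infty^{1/2}\|\nabla^2\bm e\|_\infty^{1/2}+\|\bm e\|_\infty\right)
\end{align*}
gives $\|\nabla\bm e\|_\infty=O(N^{-\infty})$.
The map~\eqref{eq:coords} is expanding, so the same estimate holds in lattice coordinates, where $\bm d_*$ is uniformly regular.

For large $N$, the normalized linear interpolation from $\bm d_*$ to $\bm d$ therefore remains closed and regular over $d_z\le0$.
It gives an isotopy of the preimages of $-\ez$ and preserves the charge.
Hence $\bm d$ ties $(L,Q)$.
Inserting $V=O(n\ln^5n)$ and renaming $\delta$ proves (II).

\medskip\noindent{\it The lower bound.}
To prove (III), we count distinguishable textures.
Divide an arbitrary protocol of area at most $\Lambda$ into $m=\lceil\Lambda\rceil$ time intervals, each of area at most 1.

Within one interval, in the frame that rotates with $\bm\Omega_0(t)$, the generator of $U$ is $\frac12g(t)\sum_j\lambda_jx_j\bm n_j(t)$ with unit vectors $\bm n_j$.
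The $s$th term of the Dyson series is a homogeneous polynomial of degree $s$ in $\bm r$.
Since $\frac12\sum_j|\lambda_j|=2$, the norms of its coefficients sum to at most $2^s/s!$.
Returning to the laboratory frame multiplies the series by a constant unit quaternion and does not change these norms.

We truncate the series at degree $O(\ln m)$ and round its $O(\ln^3m)$ coefficients to accuracy $1/(Cm\ln^3m)$.
This approximates the propagator of the interval within $1/(500m)$ by one of $\exp(C\ln^4m)$ polynomials.
The protocols thus fall into at most $\exp(Cm\ln^4m)$ classes.
Within a class, the propagators $U$ differ by at most $1/250$, so the textures differ everywhere by an angle less than $0.1$.

Suppose that two textures $\bm d$ and $\bm d'$ of one class tie knots $K$ and $K'$.
Let $T_r$ and $T'_r$ be the preimages of the cap of angular radius $r\le\pi/2$ about $-\ez$.
By regularity, these are two families of concentric solid tori with cores $K$ and $K'$.
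Because the textures are close, we have the strict inclusions
\begin{align}
T_{1/2}\subset T'_{1}\subset T_{3/2}.
\end{align}

We use two facts due to Schubert~\cite{Schubert}.
The wrapping number of nested solid tori is multiplicative.
If it equals one, the inner core is the connected sum of the outer core with some knot.
The wrapping number of $T_{1/2}$ in $T_{3/2}$ is one, and hence so is that of $T'_1$ in $T_{3/2}$.
Thus $K'=K\#K_1$, and by symmetry $K=K'\#K_2$.
Additivity of the genus forces $K_1$ to be trivial.
Each class therefore ties at most one knot type, up to orientation, which proves the first statement of (III).

For $n\ge4$ there are at least $(2^{n-2}-1)/3$ knots with $n$ crossings~\cite{ES}.
If $c$ is small, protocols of area below $cn/\ln^4n$ tie at most $2^{n/2}$ knots.
This completes the proof of the theorem.

\section{Concluding remarks}

We have shown that a single quadrupole field, pulsed together with uniform fields, can tie every knot and link with every Hopf charge in a polar BEC.
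Equation~\eqref{eq:main} determines the required pulse area up to a subpolynomial factor: it is linear in the crossing number and grows as the square root of the charge.
The square root reflects the area law~\eqref{eq:arealaw}, by which the charge depends only on the history of the field on the surface of the cloud.
The director of the spin-2 uniaxial nematic phase also obeys Eq.~\eqref{eq:Larmor}, so the results hold in that phase as well.

All of these statements concern the Larmor regime.
In an experiment, the pulses must be fast compared with atomic motion on the finest scale of the texture, and the quadratic Zeeman shift of the bias field must be small or compensated.
The sequence~\eqref{eq:seven} is short and explicit, whereas the construction of Sec.~\ref{sec:knots} is asymptotic and its constants have not been optimized.
We make no claim about the lifetime of the textures after imprinting; even the simplest one is observed to decay~\cite{Decay}.
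The optimal constant in $|Q|\le C\Lambda^2$ for quadrupole fields, and the subpolynomial gap in Eq.~\eqref{eq:main}, remain open.

\end{document}
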